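\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}
\title{Tate Conjecture and Lefschetz Thimbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of M.~Saito, which derives the Tate
conjecture in the middle degree from the Tate conjecture for a hyperplane
section and an inversion property of the $l$-adic Abel-Jacobi map on the
generic member of a Lefschetz pencil. One explicit class in relative
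cohomology and the Picard-Lefschetz formula take the place of mixed perverse
sheaves and of the Leray spectral sequence.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Fix a prime $l$, a finitely generated extension $k$ of $\bQ$, and a smooth
projective $k$-variety $X$ of pure dimension $n=2p>0$. For a variety $W$ over
a field $F$, put
$$
H^j(W)=H^j(W_{\overline F},\bQ_l(p)).
$$
The absolute Galois group $G_F$ acts on this space. Call a class in
$H^{2p}(X)$ {\it algebraic} if it is the class $cl(Z)$ of some
$Z\in\CH^p(X)\otimes\bQ_l$. The Tate conjecture [12], abbreviated
$\TC(X/k,p)$, predicts that all $G_k$-invariant classes in $H^{2p}(X)$ are
algebraic.

Choose a projective embedding of $X$ and a Lefschetz pencil of hyperplane
sections over $k$. Blowing up the base locus gives morphisms
$$
\pi:\tX\to X,\qquad f:\tX\to S=\bP^1.
$$
Write $X_s$ for the fibers of $f$, $U\subset S$ for the set of regular
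values, and $Y$ for the generic fiber. It is a hyperplane section of $X_K$,
where $K=k(S)$. We fix $\ok\subset\oK$, so that $H^j(X_K)=H^j(X)$ with $G_K$
acting through its quotient $G_k$. Put
$$
P=\Ker\bigl(H^n(X)\to H^n(Y)\bigr),\qquad
V=\Coker\bigl(H^{n-1}(X)\to H^{n-1}(Y)\bigr).
$$
The relative cohomology $H^n(X_K,Y)=H^n_c(X_K\setminus Y)$ is an extension of
$G_K$-modules
$$
0\to V\to H^n(X_K,Y)\to P\to0,
\leqno(0.1)
$$
whose pull-back by an element $c\in P^{G_k}$ is a class
$e(c)\in\Ext^1_{G_K}(\bQ_l,V)$. The same group receives the Abel-Jacobi map
on homologically trivial cycles, recalled in (2.1):
$$
\AJ:\CH^p_{\rm hom}(Y)\otimes\bQ_l\to\Ext^1_{G_K}(\bQ_l,V).
\leqno(0.2)
$$
As in [10], the embedding is taken ample enough to ensure
$$
V\ne0,
\leqno(0.3)
$$
see [4], 6.3, 6.4. (If $X_{\ok}$ is disconnected, this is meant for each of
its components.) The purpose of this note is to give a simple proof of the
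following result of Saito ([10], Theorem~0.7).

\medskip\noindent
{\bf 0.4.~Theorem.} {\it Under {\rm (0.3)}, suppose that

\smallskip\noindent
{\rm (i)} $\TC(X_s/k(s),p-1)$ holds for at least one closed point $s$ of $U$;

\smallskip\noindent
{\rm (ii)} $e(c)$ lies in the image of {\rm (0.2)} for every $c\in P^{G_k}$.

\smallskip\noindent
Then $\TC(X/k,p)$ holds.}

\medskip
The proof in [10] first develops mixed perverse sheaves over finitely
generated fields. It then decomposes the direct image under $f$, identifies
$e(c)$ with a component of $\pi^*c$ in the Leray spectral sequence, and treats
the steps of the Leray filtration in turn.

Our proof consists of two observations. If $e(c)=\AJ(z)$ and $Z$ is the
closure of $z$ in $\tX$, then an explicit formula lifts $\pi^*c+cl(Z)$ to an
{\it invariant} class in $H^n(\tX_K,Y)$, see (2.2). And an invariant relative
class vanishes on every thimble, because each thimble is a multiple of the
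variation of another one, see (1.2). It follows that $c+cl(\pi_*Z)$ is
divisible by the hyperplane class, and (i) takes care of such classes. Besides
the basic formalism of \'etale cohomology, we use only the weak and hard
Lefschetz theorems and the textbook description of a Lefschetz pencil.

The idea of sweeping out a cycle along a pencil goes back to Poincar\'e and
Lefschetz [6]. For higher codimension see Zucker [14] and Saito [9], and for
the $l$-adic form of Griffiths' construction see Katz [4], 5.8. It is known
that a primitive class is detected by its image in the first cohomology of
the monodromy group; Schnell [11] gives a proof through the Leray spectral
sequence. The monodromy of sequences like (0.1) was studied by Otwinowska [7]
and Otwinowska-Saito [8], with a generalized Picard-Lefschetz formula and with
the Leray spectral sequence. Proposition~(1.2) is a variant of these results,
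and the variation formula in its proof is classical ([5], \S6). Lemma~(2.2) is
a form of the known compatibility of cycle classes with Abel-Jacobi maps,
compare [3], \S9 and [9], 1.8. What we add is the arrangement: both statements
are made for the relative cohomology of the blow-up, where they have direct
proofs and fit together with no intermediate filtration.

Section 1 contains the topological argument. Section 2 constructs the
invariant class and deduces (0.4).

Throughout, $L$ is the cup product with the hyperplane class, and the closure
of a cycle is formed component by component.

\bigskip\bigskip
\centerline{\bf 1. Lefschetz Thimbles}

\bigskip\noindent
In this section $X$ is a connected smooth complex projective variety of
dimension $n\ge2$ with a Lefschetz pencil, and we use singular homology and
cohomology with coefficients in $\bQ_l$.

\medskip\noindent
{\bf 1.1.~Classical facts.}
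Choose two distinct regular values $o,\infty$ of $f$, and put
$\tX^\circ=\tX\setminus X_\infty$. Join $o$ to the critical values
$t_1,\dots,t_r$ by simple paths in $S\setminus\{\infty\}$ meeting only at $o$.
Thicken the $i$-th path to a disk $D_i$ containing no other critical value,
and let $T_i$ be the monodromy along the loop in $D_i$ around $t_i$. The path
determines a thimble $\Delta_i\in H_n(f^{-1}(D_i),X_o)$, whose boundary
$\delta_i\in H_{n-1}(X_o)$ is the vanishing cycle. We keep the notation
$\Delta_i$ for its images in other relative homology groups. Set
$$
E=\Ker\bigl(H_{n-1}(X_o)\to H_{n-1}(X)\bigr).
$$
We need three facts, for which see [5], \S\S3--7 or [13], Chapters 2 and 3.

\smallskip\noindent
(a) The space $H_n(f^{-1}(D_i),X_o)$ is spanned by $\Delta_i$, and
$H_n(\tX^\circ,X_o)$ by $\Delta_1,\dots,\Delta_r$. Moreover
$H_j(\tX^\circ,X_o)=0$ for $j\ne n$.

\smallskip\noindent
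(b) The $\delta_i$ span $E$ and are conjugate up to sign under monodromy. The
intersection form $\langle\ ,\ \rangle$ is nondegenerate on $E$ (hard
Lefschetz).

\smallskip\noindent
(c) $T_ix=x\pm\langle x,\delta_i\rangle\delta_i$ for $x\in H_{n-1}(X_o)$
(Picard-Lefschetz).

\smallskip
If $N$ is a disk of regular values, then $f^{-1}(N)$ deformation retracts onto
each of its fibers, so $H_n(\tX,X_t)=H_n(\tX,f^{-1}(N))$ for $t\in N$. The
spaces $H_n(\tX,X_t)$ therefore form a local system on $U$. Thus $T_i$ acts on
$H_n(\tX,X_o)$, compatibly with the boundary map to $H_{n-1}(X_o)$, and on the
dual space $H^n(\tX,X_o)$.

\medskip\noindent
{\bf 1.2.~Proposition.} {\it Assume $E\ne0$. If $\alpha\in H^n(\tX)$ is the
image of a monodromy invariant class $u\in H^n(\tX,X_o)$, then
$\pi_*\alpha\in LH^{n-2}(X)$.}

\medskip\noindent
{\it Proof.}
Fix $i$. By (b) we have $\delta_i\ne0$, and
$\langle\delta_j,\delta_i\rangle\ne0$ for some $j$. Transport along a loop in
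$D_i$ does not change the image of a class in $H_n(\tX,f^{-1}(D_i))$. Hence
$T_i\Delta_j-\Delta_j$ comes from $H_n(f^{-1}(D_i),X_o)$, and (a) gives
$$
T_i\Delta_j-\Delta_j=\lambda\Delta_i\quad\text{in }H_n(\tX,X_o)
$$
for some $\lambda\in\bQ_l$. Taking boundaries and using (c), we find
$\lambda=\pm\langle\delta_j,\delta_i\rangle\ne0$. The invariant class $u$
vanishes on the left-hand side, so $u(\Delta_i)=0$.

Since this holds for all $i$, (a) shows that $u$ restricts to zero in
$H^n(\tX^\circ,X_o)$. In particular $\alpha|_{\tX^\circ}=0$, so $\alpha$ is
the Gysin image of some $y\in H^{n-2}(X_\infty)$. By the weak Lefschetz
theorem $y=\iota^*x$ with $x\in H^{n-2}(X)$, where $\iota:X_\infty\to X$ is
the inclusion. Then $\pi_*\alpha=\iota_*\iota^*x=Lx$. \qed

\bigskip\bigskip
\centerline{\bf 2. Tate Classes}

\bigskip\noindent
We return to the notation of the Introduction. For a subvariety $N$ of a
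$K$-variety $M$, the relative group $H^j(M,N)$ is defined by the shifted
mapping cone of the restriction from $M_{\oK}$ to $N_{\oK}$. For open $N$ it
is the cohomology with supports in $M\setminus N$. The exact sequences of
pairs and triples are functorial and $G_K$-equivariant.

\medskip\noindent
{\bf 2.1.~Cocycles.}
Let $c\in P^{G_k}$, and let $a\in H^n(X_K,Y)$ be a lift of $c$. Then $e(c)$ is
represented by the cocycle $\gamma\mapsto\gamma a-a$ on $G_K$. Here $V$ is
embedded in $H^n(X_K,Y)$ by the connecting morphism $\partial_X$ of the pair.

Let $z$ be a cycle of codimension $p$ on $Y$ with coefficients in $\bQ_l$, and
$Y'$ the complement of its support. By [2], we have
$$
H^{n-1}(Y,Y')=0,
\leqno(2.1.1)
$$
and $z$ has a $G_K$-invariant class $[z]\in H^n(Y,Y')$ lifting $cl(z)$. If
$cl(z)=0$, the exact sequence
$$
0\to H^{n-1}(Y)\to H^{n-1}(Y')\xrightarrow{\ \partial_Y\ }H^n(Y,Y')\to H^n(Y)
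$$
provides $b\in H^{n-1}(Y')$ with $\partial_Yb=[z]$. Then $\gamma b-b$ belongs
to $H^{n-1}(Y)$, and by definition the image of this cocycle in $V$ represents
$\AJ(z)$, see [3], \S9. (The opposite sign convention would not change the
image of $\AJ$.)

If $e(c)=\AJ(z)$, the two cocycles differ by a coboundary. After adding an
element of $V$ to $a$, we therefore have
$$
\gamma a-a=\partial_X(\gamma b-b)\quad\text{for all }\gamma\in G_K.
\leqno(2.1.2)
$$

We also regard $Y$ as a closed subvariety of $\tX_K$, namely the fiber over
the tautological point of $S(K)$. This embedding lifts $Y\subset X_K$.

\medskip\noindent
{\bf 2.2.~Lemma.} {\it Suppose $e(c)=\AJ(z)$, and let $Z$ be the closure of
$z$ in $\tX$. Then $\pi^*c+cl(Z)$ is the image of a $G_K$-invariant class
$u\in H^n(\tX_K,Y)$.}

\medskip\noindent
{\it Proof.}
The support of $Z_K$ is disjoint from $Y'$. So the class of $Z_K$ with
supports defines a $G_K$-invariant element $\zeta\in H^n(\tX_K,Y')$ lifting
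$cl(Z)$. Its restriction to $H^n(Y,Y')$ is $[z]$, because
$Y_{\oK}\to\tX_{\ok}$ is a limit of \'etale morphisms under which $Z$ pulls
back to $z$. Choose $a,b$ satisfying (2.1.2), and put
$$
u=\pi^*a-\partial b+\zeta\ \in\ H^n(\tX_K,Y'),
$$
where $\partial$ is the connecting morphism of the pair $(\tX_K,Y')$, and
$\pi^*$ is induced by $(\tX_K,Y')\to(X_K,Y)$. The image of $u$ in $H^n(\tX)$
is $\pi^*c+cl(Z)$. It is invariant by (2.1.2), since $\pi^*\partial_X=\partial$
on $H^{n-1}(Y)$. Its restriction to $H^n(Y,Y')$ is $0-[z]+[z]=0$. Finally, by
(2.1.1) the sequence of the triple $(\tX_K,Y,Y')$ reads
$$
0\to H^n(\tX_K,Y)\to H^n(\tX_K,Y')\to H^n(Y,Y'),
$$
so $u$ belongs to the subspace $H^n(\tX_K,Y)$. \qed

\medskip\noindent
{\bf 2.3.~Lemma.} {\it Under {\rm (0.4)(i)}, every $G_k$-invariant class in
$LH^{n-2}(X)(-1)$ is algebraic.}

\medskip\noindent
{\it Proof.}
Write the class as $Lx$. Since $L$ is injective on $H^{n-2}(X)(-1)$ by hard
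Lefschetz, $x$ is invariant. By (i), $x|_{X_s}$ is the class of some
$w\in\CH^{p-1}(X_s)\otimes\bQ_l$. As a cycle on $X_{k(s)}$, $w$ has class
$Lx$. Its direct image on $X$ then has class $[k(s):k]\,Lx$. \qed

\medskip\noindent
{\bf 2.4.~Proof of (0.4).}
The weak and hard Lefschetz theorems give the $G_k$-stable primitive
decomposition
$$
H^n(X)=P\oplus LH^{n-2}(X)(-1).
$$
By (2.3) it suffices to treat $c\in P^{G_k}$. Using (ii), write
$e(c)=\AJ(z)$, and take $Z$ and $u$ as in (2.2).

Choose an embedding $\oK\subset\bC$. It defines a point $o\in U(\bC)$ with
$X_o=Y_{\bC}$. We claim that $u$ is monodromy invariant in the sense of (1.1).
Let $q:\tX\times U\to U$ be the projection and $j$ the inclusion of the
complement of the graph of $f$. The sheaf $R^nq_*j_!\bQ_l(p)$ has stalks
$H^n(\tX,X_t)$ by proper base change. It is lisse, because the other terms in
the long exact sequence of the pair are direct images under the smooth proper
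morphisms $q$ and $f|_{f^{-1}(U)}$. By Artin's comparison theorem ([1], XVI,
4.1), it induces on $U(\bC)$ the local system of singular cohomology groups
considered in (1.1). So the topological monodromy acts through the \'etale
fundamental group $\pi_1(U,\Spec\oK)$. This group is a quotient of $G_K$,
which proves the claim.

The space $E$ of (1.1) is dual to $V$, hence nonzero by (0.3). Applying (1.2)
to each connected component of $X_{\bC}$, we obtain
$$
c+cl(\pi_*Z)=\pi_*\bigl(\pi^*c+cl(Z)\bigr)\in LH^{n-2}(X)(-1).
\leqno(2.4.1)
$$
This class is $G_k$-invariant, so it is algebraic by (2.3). Therefore $c$ is
algebraic. \qed

\medskip\noindent
{\bf 2.5.~Remarks.}
(i) The relation (2.4.1) holds for each class $c$ with $e(c)=\AJ(z)$, and does
not depend on (0.4)(i). It says that $c$ is the primitive part of
$-cl(\pi_*Z)$.

\medskip
(ii) The same tools give the reduction to the middle degree ([10],
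Lemma~0.5). Let $n\ne2p$, and assume (0.4)(i). The Lefschetz decomposition
provides a $G_k$-stable complement to $\Ker\,L$, so the proof of (2.3) shows
that the invariant classes in $LH^{2p-2}(X)(-1)$ are algebraic. For $n<2p$
this subspace is all of $H^{2p}(X)$, and $\TC(X/k,p)$ follows.

For $n>2p$, assume in addition $\TC(Y/K,p)$. Given an invariant class $c$,
write $c|_Y=cl(z)$, and let $Z$ be the closure of $z$. Then $\pi^*c-cl(Z)$
vanishes on $X_o$, hence on $\tX^\circ$ by (1.1)(a). As at the end of the
proof of (1.2), we get $c-cl(\pi_*Z)\in LH^{2p-2}(X)(-1)$, and $c$ is again
algebraic.

\end{document}
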